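\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Non-smooth singular integrals in UMD spaces]
{Singular integrals with non-smooth kernels on UMD-valued Lebesgue, Hardy and BMO spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an $L^2$-bounded operator on a doubling metric measure space which, together with its
adjoint, satisfies the pointwise kernel condition of Duong and McIntosh. We prove that $T$ is bounded
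on $L^p(M,\B)$ for every UMD Banach space $\B$ and every $1<p<\infty$. No smoothness, positivity,
accretivity or semigroup structure is assumed. Thus Figiel's extension theorem for
Calder\'on-Zygmund operators holds for singular integrals with non-smooth kernels. We deduce
Hardy and BMO estimates, and UMD-valued bounds for the Riesz transform on manifolds with Gaussian
heat kernel bounds on functions and $1$-forms. The hypothesis on the adjoint cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on $L^2(\mathbb{R}^n)$ whose kernel satisfies
\begin{equation}\label{standard}
|K(x,y)|\le \frac{C}{|x-y|^{n}},\qquad |\nabla_xK(x,y)|+|\nabla_yK(x,y)|\le \frac{C}{|x-y|^{n+1}},
\end{equation}
is bounded on $L^p(\mathbb{R}^n)$, $1<p<\infty$. Figiel \cite{Fi} proved that it is also bounded on
the Bochner space $L^p(\mathbb{R}^n,\B)$ whenever $\B$ is a UMD space, that is, whenever martingale
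differences in $L^p(\B)$ are unconditional. The Hilbert transform shows that no other Banach space
will do. So, for smooth kernels, one scalar $L^2$ estimate decides all the UMD-valued ones. For
versions with more general measures and spaces see \cite{Hy} and \cite{Mk}.

Kaiser and Weis \cite{KW} developed UMD-valued square functions by means of $\gamma$-radonifying
operators. Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa \cite{BCCFR} carried this
theory to the Hardy and BMO spaces of the Hermite operator, where they also studied the Riesz
transforms. Their proofs use Mehler's formula to verify estimates like \eqref{standard}.

Such estimates are unavailable for operators with rough potentials, on irregular domains, or acting
on differential forms. In the scalar case Duong and McIntosh \cite{DM} found the right substitute.
They ask that $T(I-A_r)$ and $(I-\tilde A_r)T$ be small away from the diagonal, for some
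operators $A_r,\tilde A_r$ of which only the size of the kernel is known. Their class contains the
Calder\'on-Zygmund operators and the usual singular integrals built from semigroups with heat kernel
bounds. The corresponding Hardy and BMO spaces are due to Duong and Yan \cite{DY}.

The Banach valued theory of this class is much less complete. Weighted inequalities \cite{Ma} and
extrapolation \cite{RdF} cover UMD function lattices; see also \cite{DKK}. For general UMD spaces,
\cite{HMP}, \cite{HNP} and \cite{Ke} study the functional calculus of a given operator, either under
vector-valued hypotheses or on Hardy spaces adapted to it. We know of no counterpart of Figiel's
theorem, even for the Schatten classes. This paper has two aims:
\begin{itemize}
\item[$(a)$] to prove that counterpart, for all UMD spaces and arbitrary $A_r,\tilde A_r$;
\item[$(b)$] to derive endpoint and Riesz transform estimates, and to show that both halves of the
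hypothesis are needed.
\end{itemize}

Let $(M,d)$ be a metric space with a Borel measure $\mu$ such that $V(x,r)=\mu(B(x,r))$ is finite and
positive, and $V(x,\lambda r)\le C_0\lambda^nV(x,r)$ for $\lambda\ge1$. Fix $0<\varepsilon\le1$ and put
$$
h_r(x,y)=\frac1{V(x,r+d(x,y))}\Big(\frac r{r+d(x,y)}\Big)^{\varepsilon}.
$$
We write $\la u,v\ra=\int u\cdot v\,d\mu$ and $\la u\ra_E=\mu(E)^{-1}\int_Eu\,d\mu$, and $L^\infty_c$
stands for the bounded functions with bounded support.

We call a bounded operator $T$ on $L^2(M,\mathbb{C}^m)$ a \emph{Duong-McIntosh operator} when, for each
$r>0$, there are integral operators $A_r,\tilde A_r$ whose matrix kernels are bounded by $C_1h_r$
and such that
\begin{equation}\label{DM}
|\la T(I-A_r)u,v\ra|+|\la (I-\tilde A_r)Tu,v\ra|\le C_1\iint h_r(x,y)|u(y)||v(x)|\,d\mu(y)\,d\mu(x)
\end{equation}
for all $u,v\in L^\infty_c$ with $\dist(\supp u,\supp v)\ge r$. The operators $A_r,\tilde A_r$ need not be
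related to one another and need not tend to the identity. Operators on arbitrary measurable subsets
of $M$ are included by extension by zero. Kernels satisfying \eqref{standard} correspond to averages
over balls.

Our main result is the following.

\begin{Th}\label{Th1}
Let $T$ be a Duong-McIntosh operator, $\B$ a UMD Banach space and $1<p<\infty$. Then $T\otimes I_\B$
extends to a bounded operator on $L^p(M,\B^m)$. Its norm is bounded in terms of
$\|T\|_{L^2\to L^2}$, $C_0,C_1,n,m,\varepsilon,p$ and the UMD constant of $\B$.
\end{Th}

Condition \eqref{DM} is the pointwise form of the condition in \cite{DM}. We do not treat its weaker
integral form.

For the endpoints set $\|f\|_{BMO_A}=\sup_B\la\|(I-A_r)f\|_\B^2\ra_B^{1/2}$, where $r$ is the radius of the ball $B$.

\begin{Th}\label{Th2}
Let $T$ and $\B$ be as in Theorem \ref{Th1}, and let $f\in L^2(M,\B^m)$.
\begin{itemize}
\item[$(i)$] If $f$ is supported in a ball $B$ of radius $r$, the molecule $(I-A_r)f$ satisfies
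$\|T(I-A_r)f\|_1\le C\mu(B)^{1/2}\|f\|_2$.
\item[$(ii)$] $\|Tf\|_{BMO_{\tilde A}}\le C\|f\|_\infty$.
\item[$(iii)$] If $TA_r=\tilde A_rT$ for all $r$, then $\|Tf\|_{BMO_{A'}}\le C\|f\|_{BMO_A}$, where
$I-A_r'=(I-\tilde A_r)^2$.
\end{itemize}
\end{Th}

The scalar case of the next result is in \cite{CD} and \cite{Si}. It applies, in particular, when the
Ricci curvature is nonnegative.

\begin{Th}\label{Th3}
Let $M$ be a complete doubling Riemannian manifold. Suppose that the heat kernels of the
Laplace-Beltrami operator $\Delta\ge0$ and of the Hodge Laplacian $\vec\Delta$ on $1$-forms are bounded by
$CV(x,\sqrt s)^{-1}e^{-cd(x,y)^2/s}$, $s>0$. Then $d\Delta^{-1/2}$ is bounded from $L^p(M,\B)$ into
$L^p(M,T^*M\otimes\B)$ for every UMD space $\B$ and $1<p<\infty$.
\end{Th}

In the scalar theory the first half of \eqref{DM} is enough for $1<p\le2$. Here it is not.

\begin{Th}\label{Th4}
Let $1<p\le2<q<\infty$. There are operators $T_N$, uniformly bounded on $L^2(\mathbb{R})$ and on
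$L^p(\mathbb{R})$, for which $T_N(I-A_r)$ satisfies the estimate in \eqref{DM} uniformly, and whose norms
on $L^p(\mathbb{R},L^q(0,2\pi))$ tend to infinity.
\end{Th}

Figiel's proof relies on the fact that, far from the support of $u$, the function $Tu$ is locally almost
constant. In our setting it is only almost fixed by the operators $\tilde A_r$. Such functions may
oscillate and vanish arbitrarily, but locally they form a compact set. We exhaust this set by
finitely many nested stopping time constructions, each of which contributes one ordinary martingale.
A second use of compactness produces a Calder\'on reproducing formula.

Several tools are borrowed. Stopping trees are used as in local $Tb$ theorems \cite{AHMTT}, good cubes
come from \cite{NTV}, and our use of McConnell's theorem \cite{Mc} follows the tangent martingale trick
of \cite{Hy}. The counting argument that ends the induction is akin to the dimension bounds for
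harmonic functions in \cite{CM} and \cite{Li}. The products in Subsection \ref{s25} imitate a
multigrid iteration.

Theorem \ref{Th1} is proved in Section 2, and the other theorems in Sections 3 and 4. The Appendix
contains some inequalities for Gaussian sums. The letters $C,c$ denote positive constants that may
vary, and $a\lesssim b$ means $a\le Cb$.

\section{Proof of Theorem \ref{Th1}}

The proof is divided into six parts.

\subsection{}\label{s21}
By treating real and imaginary parts as separate coordinates, we may take real scalars. Let $T^t$ be
the transpose of $T$. Since $h_r(x,y)\sim h_r(y,x)$, we may replace $T$ by
$(f_1,f_2)\mapsto(T^tf_2,Tf_1)$ and $A_r$ by $A_r^t\oplus\tilde A_r$. We can therefore assume that
$T=T^t$ and
\begin{equation}\label{sym}
|(I-A_r)Tu(x)|+|T(I-A_r^t)u(x)|\lesssim\int h_r(x,y)|u(y)|\,d\mu(y),\qquad \dist(x,\supp u)\ge r.
\end{equation}
We regard $\mathbb{R}^m$-valued functions as scalar functions on $m$ copies of $M$. Balls, cubes and
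Lipschitz functions are pulled back from $M$. We often use that
$\int_{d(x,y)\ge\Lambda r}h_r(x,y)\,d\mu(y)\lesssim(1+\Lambda)^{-\varepsilon}$.

We need the random dyadic systems of \cite{HK}; see also \cite[Section 2]{AH}. There are
$\delta_0,\eta_0\in(0,1)$ with the following property. Let $\ell_0>0$, let $\delta$ be a positive integer power of
$\delta_0$, and put $\ell_k=\delta^k\ell_0$. Then there is a random sequence $(\D_k)_{k\in\mathbb{Z}}$ of nested
countable partitions of $M$ such that $B(z_R,c\ell_k)\subset R\subset B(z_R,C\ell_k)$ for $R\in\D_k$, and
\begin{equation}\label{pad}
\mathbb{P}\big(B(x,\tau\ell_k)\text{ is not contained in a cube of }\D_k\big)\le C\tau^{\eta_0}.
\end{equation}
These constants do not depend on $\delta$, which will be fixed in Subsection \ref{s25}. Other constants may
depend on $\delta$, but never on $\ell_0$, on the dyadic system, or on the range of levels considered.

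Cubes of different levels are regarded as distinct, and $\hat R$ is the parent of $R$. Consider the cubes
with levels in a finite interval $[k_0,N]$. A \emph{tree} is a family of cubes that has a largest
element, its \emph{top}, and contains all cubes between a member and the top. Its \emph{exit cubes} are
the children of members which are not members. In a partition into trees we always require each cube of
level $N$ to form a tree by itself. If $\St$ is the set of tops and $Q\in\St$, then $\T_Q$ is the tree with
top $Q$, and $\St_l(Q)$ is the $l$-th generation of elements of $\St$ below $Q$.

For a family $y=(y_R)$ of vectors of $\B$, or of functions $y_R:R\to\B$, put
$$
\nn y=\Big(\int_M\E\Big\|\sum_{R\ni x}\gamma_Ry_R(x)\Big\|_\B^p\,d\mu(x)\Big)^{1/p},
$$
where the $\gamma_R$ are independent standard Gaussian variables. The next lemma is proved in the Appendix.

\begin{Lem}\label{G}
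There is $q\in[2,\infty)$, depending on $p$ and $\B$, such that the following hold.
\begin{itemize}
\item[$(a)$] If for each $x$ the vector $(y'_R(x))_{R\ni x}$ is the image of $(y_R(x))_{R\ni x}$ under a scalar
matrix of norm at most $1$ on $\ell^2$, then $\nn{y'}\le\nn y$.
\item[$(b)$] $\nn{(\la y_R\ra_R)}\lesssim\nn y$.
\item[$(c)$] If $Z_Q:Q\to\B$, $Q\in\St$, is constant on each exit cube of $\T_Q$, then the family of all
differences $\la Z_Q\ra_S-\la Z_Q\ra_{\hat S}$, $\hat S\in\T_Q$, has norm $\lesssim\nn Z$.
\item[$(d)$] Let $l\ge1$. Let $\mathcal{A}(Q)$, $Q\in\St$, be pairwise disjoint families of subcubes of $Q$, none of
them strictly contained in a cube of $\St_l(Q)$. Given scalars $\kappa_S$, put
$a_Q=(\sum_{S\in\mathcal{A}(Q)}\kappa_S^21_S)^{1/2}$. Then, for vectors $y_S$,
$$
\nn{\Big(\sum_{S\in\mathcal{A}(Q)}\frac{\mu(S)}{\mu(Q)}\kappa_Sy_S\Big)_Q}\lesssim l\,\sup_Q\la a_Q^q\ra_Q^{1/q}\,\nn y.
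$$
\item[$(e)$] Let $F_O:O\times O\to\B$ be constant on products of cubes lying $i\ge1$ levels below the cube $O$. Then
$$
\nn{\big(x\mapsto\la F_O(x,\cdot)\ra_O\big)_O}\lesssim i\sup_{\omega_O\in O}\nn{\big(x\mapsto F_O(\omega_O,x)\big)_O}.
$$
\end{itemize}
\end{Lem}

\subsection{}\label{s22}
We introduce a substitute for H\"older continuity. Put $\alpha=\varepsilon/2$ and
$$
[\phi]=\sup_{s>0}s^{-\alpha}\|\phi-A_s\phi\|_\infty,\qquad
\|\phi\|_{(r)}=\|\phi\|_\infty+r^\alpha[\phi],\qquad \|\phi\|_k=\|\phi\|_{(\ell_k)}.
$$
Let $\HH$ be the space where these norms are finite. (For the Lebesgue norms we keep the subscripts
$1,2,p,p',\infty$.) For a cube $R$ of level $k$ define
$$
\|\phi\|_R=\inf\{\|\phi'\|_k:\phi'=\phi\text{ on }R\},\qquad |\phi|_R=\la\phi^2\ra_R^{1/2}.
$$
Then $|\phi|_S\le\|\phi\|_S\le\|\phi\|_R$ for $S\subset R$. A \emph{cut-off} for a ball of radius $r$ is a function
supported in the ball, bounded by $1$, with Lipschitz constant $\lesssim1/r$.

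\begin{Lem}\label{L}
Let $\chi_i$ be cut-offs for balls $B_i=B(z_i,r)$ whose doubles have bounded overlap. Then
$$
\Big\|\sum_i\chi_i\phi_i\Big\|_{(r)}\lesssim\sup_i\Big(\int|\phi_i|\,h_r(z_i,\cdot)\,d\mu
+\sup_{s\le r}\Big(\frac rs\Big)^\alpha\|\phi_i-A_s\phi_i\|_{L^\infty(2B_i)}\Big).
$$
\end{Lem}

\begin{proof}
Suppose that the right side is $1$. Writing $\phi_i=A_r\phi_i+(I-A_r)\phi_i$ gives $|\phi_i|\lesssim1$ on $2B_i$.
This bounds the supremum norm, and the terms of the seminorm with $s>r$. For $s\le r$ let $a_s$ be the
kernel of $A_s$. Then
$$
(I-A_s)(\chi_i\phi_i)(x)=\chi_i(x)(I-A_s)\phi_i(x)+\int a_s(x,y)(\chi_i(x)-\chi_i(y))\phi_i(y)\,d\mu(y).
$$
Sum over $i$. The first terms give $O((s/r)^\alpha)$. The parts of the integrals with $y\in2B_i$ give at most
$C\int h_s(x,y)\min(1,d(x,y)/r)\,d\mu(y)\lesssim(s/r)^\alpha$. If $y\notin2B_i$, only the boundedly many $i$ with
$x\in B_i$ matter, and for them $h_s(x,y)\lesssim(s/r)^\varepsilon h_r(z_i,y)$.
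\end{proof}

In particular, multiplication by a cut-off at scale $r$ is bounded for $\|\cdot\|_{(r)}$.

\begin{Lem}\label{C}
\begin{itemize}
\item[$(i)$] Let $\eta>0$ and $\Lambda\ge1$. The set $\{\|\phi\|_{(r)}\le1\}$ contains an $\eta$-net for
$L^\infty(B(z,\Lambda r))$ whose cardinality is bounded independently of $z$ and $r$.
\item[$(ii)$] There are $l_*,n_*$ such that, whenever $S$ lies $l_*$ levels below $R$, the unit ball of
$\|\cdot\|_R$ is covered by $n_*$ balls of radius $1/2$ for $\|\cdot\|_S$.
\item[$(iii)$] For each $\eta>0$ there are $l$ and $C_\eta$ such that every cube $R$ has a descendant $R^*$,
$l$ levels below it, with $\|\phi\|_{R^*}\le C_\eta|\phi|_R+\eta\|\phi\|_R$ for all $\phi\in\HH$.
\end{itemize}
\end{Lem}

\begin{proof}
$(i)$ Let $B=B(z,\Lambda r)$. For $s/r$ small and a sufficiently large dilate $B'$ of $B$, each $\phi$ in the set
is uniformly close on $B$ to $A_s(1_{B'}\phi)$. With normalized measures, $\phi\mapsto A_s(1_{B'}\phi)$ is bounded
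from $L^2(B')$ into $L^\infty(B)$, uniformly in $z,r$. Hence it has bounded Hilbert-Schmidt norm as a map into
$L^2(B)$. This gives nets of bounded cardinality in $L^2(B)$, for every $\eta$ and $\Lambda$. Applying that conclusion on
$B'$, and using the same map again, gives nets in $L^\infty(B)$.

Now let $R\in\D_k$ and let $S\subset R$ have level $k+l$. Lemma \ref{L}, with a cut-off equal to $1$ on $S$, yields
$$
\|\phi\|_S\lesssim\int|\phi|\,h_{\ell_{k+l}}(z_S,\cdot)\,d\mu+\delta^{l\alpha}\|\phi\|_k.
$$
The integral is $\lesssim\|\phi\|_{L^\infty(B(z_S,\Lambda\ell_k))}+\Lambda^{-\varepsilon}\|\phi\|_k$, so $(ii)$ follows from $(i)$.
If $z_R\in S$ and $l$ is large, the integral is $\lesssim\delta^{-ln}|\phi|_R+\delta^{l\varepsilon}\|\phi\|_k$. Taking the
infimum over the extensions of $\phi|_R$ gives $(iii)$.
\end{proof}

\subsection{}\label{s23}
The following proposition is the core of the proof. Fix $f\in L_c^\infty\otimes\B$, and call a family $y$
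\emph{controlled} if $\nn y\lesssim\|f\|_p$.

\begin{Prop}\label{P}
Let $\lambda_R$ be linear functionals on $\HH$, indexed by the cubes with levels in $[k_0,N]$, such that
\begin{equation}\label{car}
\sum_{S\subset R}\mu(S)\lambda_S(\phi)^2\lesssim\mu(R)\|\phi\|_k^2,\qquad R\in\D_k,\ \phi\in\HH.
\end{equation}
Then there are $\pi_R\in\HH\otimes\B$ with the following properties. Put
$\rho_R(\phi)=\la(f-\pi_R)\phi\ra_R$ and $J_R=\pi_R-\pi_{\hat R}$, with $\pi_{\hat R}=0$ when $R\in\D_{k_0}$.
\begin{itemize}
\item[$(i)$] $(\rho_R(\phi_R))$ is controlled, uniformly over all choices of $\phi_R$ with $\|\phi_R\|_R\le1$.
\item[$(ii)$] $J$ is a sum of boundedly many families $(\phi_R\otimes y_R)$, with $\|\phi_R\|_k\lesssim1$ for $R\in\D_k$
and $y$ controlled.
\item[$(iii)$] $(\lambda_R(\pi_R))$ is controlled.
\end{itemize}
\end{Prop}

\begin{proof}
For any choice of the $\pi_R$ and any $R$ of level less than $N$,
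\begin{equation}\label{rec}
\rho_R(\phi)=\sum_{\hat S=R}\frac{\mu(S)}{\mu(R)}\big(\rho_S(\phi)+\la J_S\phi\ra_S\big).
\end{equation}
At stage $j=0,1,\dots$ we construct a partition into trees, and we attach a list of functions to each tree $\T$.
If the top of $\T$ has level $k$, these functions satisfy $\|u\|_k\le1$. There are at most $j$ of them, and
exactly $j$ if $\T$ has more than one cube. We require two things, with constants that may depend on $j$.
\begin{itemize}
\item The Gram matrices $(\la uu'\ra_R)$ of the list, $R\in\T$, have uniformly bounded inverses.
\item Let $P_Rh$ be the linear combination of the list whose restriction to $R$ is the orthogonal projection of
$h|_R$ on the span of the list. Then $\pi_R=P_Rf$ satisfies $(ii)$ and $(iii)$, and it satisfies $(i)$ for the
family of tops.
\end{itemize}
At stage $0$ the lists are empty, and the tops are the cubes of levels $k_0$ and $N$. Then $\pi=0$, and the
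requirements are clear. We pass from stage $j$ to stage $j+1$ by subdividing each old tree $\T$.

\smallskip
\emph{Step 1: notation.} For $R\in\T$ write $\phi^R=\phi-P_R\phi$. If $S,\hat S\in\T$, write
$D_S\phi=P_S\phi-P_{\hat S}\phi$. Then $(\phi^R)^S=\phi^S$ for $S\subset R$ in $\T$, and
$\|D_S\phi\|_k\lesssim|D_S\phi|_S$ for $S\in\D_k$. By Pythagoras' theorem,
\begin{equation}\label{pyt}
\sum_{S\in\T,\ \hat S=R}\mu(S)\big(|\phi^S|_S^2+|D_S\phi|_S^2\big)\le\mu(R)|\phi^R|_R^2.
\end{equation}
For $R\subset Q$ in $\T$ put $\sigma(Q,R)=\sup\{\|\phi^R\|_R:\|\phi\|_Q\le1\}$. This quantity is submultiplicative
along chains of cubes, and it is bounded by a constant $K\ge1$.

The functional $\rho_S$ annihilates the list, and $J_S$ is a combination of the list when $S,\hat S\in\T$. Hence,
if $\T'\subset\T$ is a tree and $R\in\T'$ has level less than $N$, iteration of \eqref{rec} gives
\begin{equation}\label{it}
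\rho_R(\phi)=\sum_{S\in\T',\ S\subsetneq R}\frac{\mu(S)}{\mu(R)}\la J_SD_S\phi\ra_S
+\sum_{E\subset R}\frac{\mu(E)}{\mu(R)}\big(\rho_E(\phi^{\hat E})+\la J_E\phi^{\hat E}\ra_E\big).
\end{equation}
Here $E$ runs over the exit cubes of $\T'$, and $\rho_E(\phi^{\hat E})=\rho_E(\phi^E)$ when $E\in\T$.

For $R\subset Q$ in $\T$, say that $R$ is \emph{exhausted} for $Q$ if $|\phi^R|_R\le\eta$ whenever $\|\phi\|_Q\le1$.
By Lemma \ref{C}$(iii)$, applied to $\phi^R$, we can fix $\eta>0$ and $l_0$ with the following property.
Every cube $R$ exhausted for $Q$ has a descendant $R^*$, $l_0$ levels below it, such that
\begin{equation}\label{ex}
R^*\notin\T\qquad\text{or}\qquad\sigma(Q,R^*)\le\frac1{2K^3}.
\end{equation}

\smallskip
\emph{Step 2: the new trees.} Let $Q\in\T$ have level $k$. We choose a tree $\T_Q\subset\T$ with top $Q$, and a
function $v$. If $k=N$ or $Q$ is exhausted for itself, let $\T_Q=\{Q\}$ and $v=0$.

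Otherwise, for $x\in Q$, follow the cubes containing $x$ downwards from $Q$. Let $R(x)$ be the last one before
the chain leaves $\T$ or meets a cube exhausted for $Q$. By Lemma \ref{C}$(i)$, the unit ball of $\|\cdot\|_k$
contains an $\eta/2$-net for $L^\infty(Q)$ of bounded cardinality $n_1$. Since
$|\phi^R|_R\le\|\phi\|_{L^\infty(Q)}$, some element $v$ of the net satisfies
$$
g_{R(x)}\ge\eta^2/4,\qquad\text{where } g_R=|v^R|_R^2,
$$
on a subset of $Q$ of measure at least $\mu(Q)/n_1$.

Set $g_R=0$ for $R\notin\T$. By \eqref{pyt}, $g$ is a supermartingale on $Q$ with values in $[0,1]$. Let
$\eta'=\eta^2/(16n_1)$. By the maximal inequality, the points at which $g$ falls below $\eta'$ and later reaches
$\eta^2/4$ have measure at most $\mu(Q)/(4n_1)$. For $S\in\T$, $S\subsetneq Q$, put
$$
\kappa_S=|D_Sv|_S+|g_S-g_{\hat S}|+|\lambda_S(v^S)|.
$$
We have $\sum_S\mu(S)\kappa_S^2\lesssim\mu(Q)$. For the first term this follows from \eqref{pyt}. For the second, the
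squared increments of a supermartingale with values in $[0,1]$ have total expectation at most $1$. For the
third we use \eqref{car}, as $v^S$ is a combination of $v$ and the list with bounded coefficients. Hence there is a
constant $\Gamma$ such that $\sum_{S\ni x}\kappa_S^2\le\Gamma$ outside a set of measure $\mu(Q)/(4n_1)$.

Let $\T_Q$ consist of the cubes $R\in\T$, $R\subset Q$, such that $\sum_{R\subset S\subsetneq Q}\kappa_S^2\le\Gamma$ and
every $S$ with $R\subset S\subset Q$ has $g_S\ge\eta'$ and is not exhausted for $Q$. We have shown that $R(x)\in\T_Q$ on
a set of measure at least $\mu(Q)/(2n_1)$. So, for every $Q$ of level less than $N$:
\begin{itemize}
\item[$(*)$] a fixed proportion of $Q$ is covered by cubes, each of which is $Q$ or an exit cube of $\T_Q$, and
each of which is outside $\T$ or exhausted for $Q$.
\end{itemize}

We start this construction at the top of $\T$ and repeat it at every exit cube that belongs to $\T$. The list of
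$\T_Q$ is the old list, together with $v$ if $v\ne0$. Adding $v$ multiplies the Gram determinant on $R$ by
$g_R\ge\eta'$, so the first requirement holds. Let $\St$ be the set of all new tops.

\smallskip
\emph{Step 3: the old functionals $\rho$ satisfy $(i)$ on $\St$.} For $Q\in\St\cap\T$ write \eqref{it}, with
$\T'=\T_Q$, as
\begin{equation}\label{Y}
\rho_Q(\phi)=Y_Q(\phi)+\sum_{E\in\St_1(Q)\cap\T}\frac{\mu(E)}{\mu(Q)}\rho_E(\phi^E),
\end{equation}
with $Y_Q=\rho_Q$ at level $N$. The functionals $\rho_E$ that remain in $Y_Q$ belong to old tops. If $\|\phi\|_Q\le1$,
then by \eqref{pyt} the numbers $|D_S\phi|_S^2$ form a Carleson sequence. By the John-Nirenberg inequality,
$(\sum_S|D_S\phi|_S^21_S)^{1/2}$ has bounded $L^q$ average on $Q$. The induction hypothesis and Lemma \ref{G}$(d)$,
with $l=1$, now show that $(Y_Q(\phi_Q))_{Q\in\St}$ is controlled whenever $\|\phi_Q\|_Q\le1$.

Put
$$
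\sigma_l=\sup_{\T}\ \sup_{Q\in\St\cap\T}\ \sum_{Q'\in\St_l(Q)\cap\T}\frac{\mu(Q')}{\mu(Q)}\,\sigma(Q,Q')^q.
$$
Then $\sigma_l\le K^q$ and $\sigma_{l+l'}\le\sigma_l\sigma_{l'}$. Let $l_1=l_0+1$. If $R$ is an exhausted cube from $(*)$,
every cube of $\St_{l_1}(Q)$ that meets $R^*$ is contained in $R^*$. Also $\mu(R^*)\gtrsim\mu(R)$. By $(*)$ and
\eqref{ex}, the cubes $Q'\in\St_{l_1}(Q)\cap\T$ with $\sigma(Q,Q')>1/(2K^2)$ therefore have total measure at most
$(1-c)\mu(Q)$.

Consider $i$ consecutive blocks of $l_1$ generations. If $\sigma\le1/(2K^2)$ over one of the blocks, then
$\sigma\le1/2$ over the whole chain. Thus $\sigma_{il_1}\le2^{-q}+K^q(1-c)^i$, which is less than $1$ for a fixed large
$i$. Consequently $\sigma_l$ decays exponentially. Iteration of \eqref{Y} gives
$$
\rho_Q(\phi)=Y_Q(\phi)+\sum_{l\ge1}\ \sum_{Q'\in\St_l(Q)\cap\T}\frac{\mu(Q')}{\mu(Q)}Y_{Q'}(\phi^{Q'}).
$$
For fixed $l$, each $Q'$ occurs for only one $Q$. By Lemma \ref{G}$(d)$, with $\kappa_{Q'}=\sigma(Q,Q')$, the $l$-th
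term has norm $\lesssim l\sigma_l^{1/q}\|f\|_p$. These bounds are summable.

\smallskip
\emph{Step 4: the new coefficient.} For $R\in\T_Q$ put $r_R=\rho_R(v)$ and $\alpha_R=r_R/g_R$, with $\alpha_R=0$ if
$v=0$. The new projection of $f$ is $\pi'_R=\pi_R+v^R\otimes\alpha_R$. Put
$$
b_S=\la J_SD_Sv\ra_S\quad(S\in\T_Q\setminus\{Q\}),\qquad
e_E=\rho_E(v^{\hat E})+\la J_Ev^{\hat E}\ra_E\quad(E\text{ an exit cube of }\T_Q).
$$
By Step 3, the families $(e_E)$ and $(r_Q)_{Q\in\St}$ are controlled. By $(ii)$, $b$ is a sum of boundedly many
controlled families multiplied by scalars of size $O(\kappa_S)$. By \eqref{it}, $r_R=\la Z_R\ra_R$, where
$$
Z_R(x)=\sum_{S\in\T_Q,\ x\in S\subsetneq R}b_S+e_{E(x)}
$$
and $E(x)$ is the exit cube containing $x$.

Along every chain in $\T_Q$ we have $\sum\kappa_S^2\le\Gamma$. So, at each point, the matrices that produce
$(Z_Q)_{Q\in\St}$ and $(\kappa_RZ_R)_{R\notin\St}$ from the controlled families above have one block for each tree,
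and each block has bounded Hilbert-Schmidt norm. By Lemma \ref{G}$(a)$ both families are controlled. By Lemma
\ref{G}$(b)$, so is $(\kappa_Rr_R)_{R\notin\St}$.

The martingale differences of $Z_Q$ are $r_S-r_{\hat S}+b_S$ for $S\in\T_Q\setminus\{Q\}$, and $e_E-r_{\hat E}$ for
exit cubes. By Lemma \ref{G}$(c)$, the families $(r_S-r_{\hat S})_{S\notin\St}$ and $(r_{\hat E})_{E\in\St}$ are
controlled. Since $\kappa_S\le\Gamma^{1/2}$, so is $(\kappa_Sr_{\hat S})_{S\notin\St}$.

We check the second requirement. If $S\notin\St$ and $v\neq0$, then
$$
J'_S=J_S+v^S\otimes(\alpha_S-\alpha_{\hat S})-D_Sv\otimes\alpha_{\hat S},\qquad
\alpha_S-\alpha_{\hat S}=\frac{r_S-r_{\hat S}}{g_S}+\frac{g_{\hat S}-g_S}{g_Sg_{\hat S}}\,r_{\hat S}.
$$
If $S\in\St$, then $J'_S-J_S$ is the difference of two terms whose coefficients $\alpha_S$ and $\alpha_{\hat S}$ are
controlled. This proves $(ii)$. Next, $\lambda_R(\pi'_R)=\lambda_R(\pi_R)+\lambda_R(v^R)\alpha_R$, where
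$|\lambda_R(v^R)|$ is at most $\kappa_R$ for $R\notin\St$ and is bounded for $R\in\St$. This proves $(iii)$. Finally,
$\rho'_Q(\phi)=\rho_Q(\phi)-\la v^Q\phi\ra_Q\,\alpha_Q$ gives $(i)$ on $\St$. The induction step is complete.

\smallskip
\emph{Step 5: termination.} Fix $j$ with $2^j>n_*$. Suppose that a tree of stage $j$ contains cubes $S\subset R$ that
are $il_*$ levels apart, $i\ge1$. By Lemma \ref{C}$(ii)$, the unit ball of $\|\cdot\|_R$ is covered by $n_*^i$ balls
of radius $2^{-i}$ for $\|\cdot\|_S$. This unit ball contains all $\sum_{\nu\le j}c_\nu u_\nu$ with $\sum|c_\nu|\le1$,
where $u_1,\dots,u_j$ is the list. Moreover $\|\sum c_\nu u_\nu\|_S\gtrsim\sum|c_\nu|$, by the Gram condition. Comparing
volumes gives $(c2^i)^j\le n_*^i$, so $i$ is bounded.

Thus the trees of stage $j$ have bounded height. A bounded number of iterations of \eqref{rec}, with Lemma
\ref{G}$(a)$ and $(b)$, extends $(i)$ from the tops to all cubes.
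\end{proof}

\subsection{}\label{s24}
We deduce a square function estimate. From now on one dyadic system $\D$ is fixed, and we use its levels
$0,\dots,N$. Let $0<\theta<1$ and $Q\in\D_k$. A \emph{profile at $Q$} with ratio $\theta$ is a function
$$
\psi=\sum_{j=0}^k\theta^{k-j}\psi_j,\qquad\supp\psi_j\subset B(z_Q,C\ell_j),\qquad\|\psi_j\|_k\lesssim V(z_Q,\ell_j)^{-1}.
$$
A \emph{rough profile} is defined in the same way, with $\|\psi_j\|_k$ replaced by
$\sup_x\la|\psi_j|\ra_{B(x,\ell_k)}$.

\begin{Prop}\label{Sq}
Let $\psi_Q$ be profiles at the cubes $Q$, with uniform constants. Suppose that the functionals
$\lambda_Q(\phi)=\la\phi,\psi_Q\ra$ satisfy \eqref{car}. Then $\nn{(\la f,\psi_Q\ra)_Q}\lesssim\|f\|_p$.
\end{Prop}

\begin{proof}
Take $\beta>0$ with $\theta\delta^{-\beta n}<1$, and put $i(s)=s+\lceil\beta s\rceil+i_0$. Let $\D'$ be a random system.
Call $Q\in\D_k$ \emph{good} if, for each $0\le s\le k$, the ball $B(z_Q,C\ell_{k-s})$ is contained in a cube of
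$\D'_{k-i(s)}$. Here $C$ is so large that this ball contains $Q$ and the support of $\psi_{Q,k-s}$. By \eqref{pad}, if
$i_0$ is large, each $Q$ is good with probability at least $1/2$. By Lemma \ref{G}$(a)$ and convexity, it suffices to
estimate the family restricted to good cubes, uniformly in $\D'$.

Each $R\in\D'_k$ meets boundedly many cubes of $\D_k$. It is therefore enough to estimate
$(\la f,\psi_{Q(R)}\ra)_{R\in\D'}$, where $Q(R)\in\D_k$ is a good cube meeting $R$, and the term is zero if none is
assigned. The functionals $\lambda_R(\phi)=\la\phi,\psi_{Q(R)}\ra$, taken to be zero at negative levels, satisfy
\eqref{car} in $\D'$. Apply Proposition \ref{P} with $k_0=-\lceil\beta N\rceil-i_0$. For $R\in\D'_k$,
$$
\la f,\psi_{Q(R)}\ra=\lambda_R(\pi_R)+\sum_{s=0}^k\theta^s\la f-\pi_R,\psi_{Q(R),k-s}\ra.
$$
The first term is controlled.

Fix $s$, put $i=i(s)$, and let $O$ be the ancestor of $R$ that lies $i$ levels above it. For $x\in O$ let $R_x$ be the
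cube of $\D_k'$ containing $x$, and put $\psi^x=\mu(O)\psi_{Q(R_x),k-s}$. This function is supported in $O$, and
$\|\psi^x\|_k\lesssim\delta^{-(i-s)n}$. For $x\in R$, the pairing in the $s$-th term is the average over $\omega\in O$ of
$$
\rho_{R_\omega}(\psi^x)+\sum_{R_\omega\subset S\subsetneq O}\la J_S\psi^x\ra_{R_\omega}
-\sum_{R_x\subset S\subsetneq O}\la J_S\psi^x\ra_{R_\omega}.
$$
For the last sum use Proposition \ref{P}$(ii)$ and Lemma \ref{G}$(a)$. To the other two terms apply Lemma
\ref{G}$(e)$, which interchanges $x$ and $\omega$ and freezes the latter. The resulting families are estimated by
Proposition \ref{P}$(i)$ and $(ii)$. So the $s$-th term has norm $\lesssim\theta^si^2\delta^{-(i-s)n}\|f\|_p$, which is
summable in $s$.
\end{proof}

\subsection{}\label{s25}
We construct a reproducing formula. A \emph{bump at $Q\in\D_k$} is a function $b$ supported in $B(z_Q,C\ell_k)$ with
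$\|b\|_k\lesssim1$. For scalar functions $u,v$, we denote by $u\otimes v$ the operator $h\mapsto\la h,v\ra u$.

\begin{Lem}\label{M}
If $\delta$ is small enough, there are operators
$\Pi_k=\sum_{Q\in\D_k}\sum_{i\le n_2}\mu(Q)^{-1}b_{Q,i}\otimes b'_{Q,i}$, where $b_{Q,i},b'_{Q,i}$ are bumps at $Q$, such that
$$
\|(I-\Pi_k)\phi\|_k\le\tfrac12\|\phi\|_{k-1},\qquad\phi\in\HH.
$$
\end{Lem}

\begin{proof}
Let $r=\ell_k$, and let $(\chi_Q)_{Q\in\D_k}$ be a partition of unity by cut-offs for the balls $B(z_Q,Cr)$. The unit ball
of $\|\cdot\|_{k-1}$ is contained in that of $\|\cdot\|_k$. By Lemma \ref{C}$(i)$ it contains an $\eta$-net
$e_1,\dots,e_{n_2}$ for $L^2(h_r(z_Q,\cdot)\,d\mu)$, where $n_2$ depends on $\eta$ but not on $\delta$.

Choose a Lipschitz weight $0\le w_Q\lesssim h_r(z_Q,\cdot)$, supported in $B(z_Q,2\Lambda r)$ and comparable to
$h_r(z_Q,\cdot)$ on $B(z_Q,\Lambda r)$. The comparison constants can be taken independent of $\Lambda$, and
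$\mu(Q)w_Q$ has Lipschitz constant at most $C_\Lambda/r$. Given $h$, let $\xi\in\mathbb{R}^{n_2}$ minimize
$$
\int\Big|h-\sum_i\xi_ie_i\Big|^2w_Q\,d\mu+\eta^2|\xi|^2,
$$
and put $\Pi_Qh=\sum\xi_ie_i$ and $\Pi_k=\sum_Q\chi_Q\Pi_Q$. The vector $\xi$ is obtained from $(\la h,w_Qe_i\ra)_i$ by
a matrix of norm at most $\eta^{-2}$. By Lemma \ref{L}, $\Pi_k$ has the stated form.

Let $\|\phi\|_{k-1}\le1$. Testing with a coordinate vector shows that the minimum for $h=\phi$ is $O(\eta^2)$. Thus
$|\xi|\lesssim1$, and $\psi_Q=\phi-\Pi_Q\phi$ satisfies $\|\psi_Q\|_{k-1}\lesssim\sqrt{n_2}$ and
$\int\psi_Q^2w_Q\,d\mu\lesssim\eta^2$. Lemma \ref{L} gives
$$
\|(I-\Pi_k)\phi\|_k=\Big\|\sum_Q\chi_Q\psi_Q\Big\|_k\le C\big(\eta+\sqrt{n_2}\,(\Lambda^{-\varepsilon}+\delta^\alpha)\big),
$$
with $C$ independent of $\eta,\Lambda,\delta$. Choose first $\eta$, then $\Lambda$, then $\delta$.
\end{proof}

Fix such a $\delta$. Put $G_{k,j}=(I-\Pi_k)\cdots(I-\Pi_j)$, an empty product being $I$, and
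$$
G_k=G_{k,0},\qquad U_k=I-G_k=\sum_{j=0}^kG_{k,j+1}\Pi_j,\qquad W_k=I-G_k^tG_k=U_k+U_k^t-U_k^tU_k.
$$
In particular $W_{-1}=0$. We have $\|G_{k,j+1}\phi\|_k\le2^{j-k}\|\phi\|_j$ for $j\le k$, and $G_{k,j+1}$ enlarges supports
by at most $C\ell_j$. Hence the kernel of $G_{k,j+1}\Pi_j$ is supported where $d(x,y)\lesssim\ell_j$, and it is bounded by
$C2^{j-k}/V(x,\ell_j)$. By Lemma \ref{L},
\begin{equation}\label{pieces}
\|G_{k,j+1}\Pi_jh\|_k+\|(G_{k,j+1}\Pi_j)^th\|_k\lesssim2^{j-k}\sup_x\la|h|\ra_{B(x,\ell_j)}.
\end{equation}
So $U_k,G_k,W_k$ are uniformly bounded on $L^2$.

Apply the $j$-th term of $U_k$, or its transpose, to the piece $\psi_i$ of a rough profile at $Q\in\D_k$. The result
is supported in $B(z_Q,C\ell_\nu)$, $\nu=\min(i,j)$, and by \eqref{pieces} its norm $\|\cdot\|_k$ is
$\lesssim2^{j-k}/V(z_Q,\ell_\nu)$. Therefore:
\begin{itemize}
\item[$(**)$] if $1/2\le\theta<\theta'<1$, then $U_k,U_k^t,W_k$ map rough profiles at $Q$ with ratio $\theta$ into
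profiles at $Q$ with ratio $\theta'$. The same holds for $U_{k-1},U_{k-1}^t,W_{k-1}$.
\end{itemize}

A \emph{molecule at $Q\in\D_k$} is a function $a=G_{k-1}^tb$, where $b$ is a bump at $Q$. Since
$W_k-W_{k-1}=G_{k-1}^t(\Pi_k+\Pi_k^t-\Pi_k^t\Pi_k)G_{k-1}$, we have
\begin{equation}\label{cal}
W_k-W_{k-1}=\sum_{Q\in\D_k}\sum_{i\le3n_2}\mu(Q)^{-1}a_{Q,i}\otimes a'_{Q,i},
\end{equation}
with molecules $a_{Q,i},a'_{Q,i}$ at $Q$.

By $(**)$, $a/\mu(Q)$ is a profile. By \eqref{pieces}, $\|G_j\phi\|_j\lesssim\|\phi\|_j$. Hence
$|\la\phi,a\ra|=|\la G_{k-1}\phi,b\ra|\lesssim2^{j-k}\mu(Q)\|\phi\|_j$ for $0\le j\le k$, which implies \eqref{car}.
Proposition \ref{Sq} gives, for any choice of molecules $a_Q$,
\begin{equation}\label{bes}
\nn{\big(\mu(Q)^{-1}\la f,a_Q\ra\big)_Q}\lesssim\|f\|_p,\qquad\sum_Q\mu(Q)^{-1}\la h,a_Q\ra^2\lesssim\|h\|_2^2.
\end{equation}
The second inequality is the case $\B=\mathbb{R}$, $p=2$, of the first.

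If $\phi$ is a bump at $R\in\D_j$, then $G_j\phi/\mu(R)$ is a profile at $R$. Applying $G_{k,j+1}$ to each of its pieces,
we get
\begin{equation}\label{app}
\|\phi-W_k\phi\|_2\lesssim\|G_k\phi\|_2\lesssim2^{j-k}\mu(R)^{1/2},\qquad k\ge j.
\end{equation}

\subsection{}\label{s26}
Let $f\in L_c^\infty\otimes\B$ and $g\in L_c^\infty\otimes\B^*$. Choose $\ell_0$ so that both are supported in a ball
$B(x_0,\ell_0)$. We claim that, uniformly in $N$ and $\ell_0$,
\begin{equation}\label{claim}
|\la TW_Nf,W_Ng\ra|\lesssim\|f\|_p\|g\|_{p'}.
\end{equation}
Since $T=T^t$, the pairing equals
$$
\sum_{k=0}^N\la TW_kf,(W_k-W_{k-1})g\ra+\sum_{k=0}^N\la TW_{k-1}g,(W_k-W_{k-1})f\ra.
$$
We treat the first sum. The second is handled in the same way, with $W_{k-1}$, $\B^*$ and $p'$.

Insert \eqref{cal}. All the functions $W_kf$ are supported in a ball $B^*=B(x_0,C\ell_0)$, and only cubes at distance
$O(\ell_0)$ from $x_0$ contribute. For these cubes and a molecule $a_Q=G_{k-1}^tb$, put
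$$
\psi_Q=\mu(Q)^{-1}W_k(1_{B^*}Ta_Q),
$$
and put $\psi_Q=0$ for the others. The sum splits into boundedly many expressions
$\sum_Q\mu(Q)\big\la\la f,\psi_Q\ra,\mu(Q)^{-1}\la g,a'_Q\ra\big\ra$. By H\"older's inequality for Gaussian sums and
\eqref{bes} in $\B^*$, it suffices to verify the two hypotheses of Proposition \ref{Sq}.

\smallskip
\emph{The $\psi_Q$ are profiles.} Let $|u|\le1_{B(y,\ell_k)}$, with $d(y,z_Q)\lesssim\ell_0$. For $t\ge\ell_k$ write
$Tu=T(I-A_t^t)u+TA_t^tu$. By \eqref{sym} and the bound $\|A_t^tu\|_2\lesssim\|u\|_1V(y,t)^{-1/2}$, the integral of $|Tu|$ over
$B(y,4t)\setminus B(y,2t)$ is $\lesssim\|u\|_1$. Using the $L^2$ bound on $B(y,2\ell_k)$, we obtain
\begin{equation}\label{log}
\int_{B(y,t)}|Tu|\,d\mu\lesssim\big(1+\log(t/\ell_k)\big)V(y,\ell_k).
\end{equation}

Let $C_2$ be a large constant. Suppose that $d(y,z_Q)\ge C_2\ell_{k-1}$ and $k\ge1$. Let $j\ge0$ be the least integer with
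$C_2\ell_j\le d(y,z_Q)$. Then $j<k$ and $d(y,z_Q)\sim\ell_j$. Put $\tau=V(y,\ell_k)/V(z_Q,\ell_j)$.

Take a cut-off $\chi$ for a ball $B(z_Q,C\ell_j)$, equal to $1$ on the support of $G_{k-1,j+1}^tb$. As $C_2$ is large, the
double of this ball is at distance at least $C\ell_j$ from $\supp u$. Lemma \ref{L}, \eqref{sym} and \eqref{log} give
$\|\chi Tu\|_j\lesssim(1+k-j)\tau$.

On the support of $\chi$, the $i$-th term of $U_jTu$ depends only on the values of $Tu$ in a ball $B(y,C'\ell_i)$. So
\eqref{pieces} and \eqref{log} give
$$
\|\chi U_jTu\|_j\lesssim\sum_{i\le j}2^{i-j}(1+k-i)\tau\lesssim(1+k-j)\tau.
$$
Consequently
$$
|\la u,Ta_Q\ra|=|\la G_{k-1,j+1}(\chi G_jTu),b\ra|\lesssim2^{j-k}(1+k-j)\,\tau\,\mu(Q).
$$
In the remaining case $d(y,z_Q)\lesssim\ell_k$, and the same bound with $j=k$ follows from
$\|Ta_Q\|_2\lesssim\mu(Q)^{1/2}$. Splitting $B^*$ into annuli around $z_Q$, we see that $\mu(Q)^{-1}1_{B^*}Ta_Q$ is a rough
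profile with ratio $2/3$. By $(**)$, $\psi_Q$ is a profile with ratio $3/4$.

\smallskip
\emph{Condition \eqref{car} holds.} Let $R\in\D_j$ and $\|\phi\|_j\le1$. Write $\phi=\phi_0+\phi_1$, with $\phi_0=\chi\phi$,
where $\chi$ is a cut-off equal to $1$ on a large fixed multiple of $B(z_R,\ell_j)$. If $Q\subset R$ has level $k$, the
profile bound gives $|\la\phi_1,\psi_Q\ra|\lesssim(3/4)^{k-j}$. This contributes $O(\mu(R))$ to \eqref{car}.

The function $\phi_0$ is a bump at $R$. When $\psi_Q\neq0$,
$$
\mu(Q)\la\phi_0,\psi_Q\ra=\la T(1_{B^*}\phi_0),a_Q\ra+\la T(1_{B^*}(W_k\phi_0-\phi_0)),a_Q\ra.
$$
By \eqref{bes} and \eqref{app}, its contribution is
$\lesssim\|\phi_0\|_2^2+\sum_{k\ge j}\|W_k\phi_0-\phi_0\|_2^2\lesssim\mu(R)$. This proves \eqref{claim}.

\smallskip
It remains to remove $W_N$. Let $\mathcal{V}$ be the closure of $\HH\cap L_c^\infty$ in $L^2$, and let $P$ be the orthogonal
projection on $\mathcal{V}$. If $\phi\in\HH\cap L_c^\infty$, then $\|G_N\phi\|_N\le2^{-N-1}\|\phi\|_{-1}$, and these functions
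are supported in a fixed ball. Hence $W_N\to I$ strongly on $\mathcal{V}$.

The space $\mathcal{V}$ is invariant under multiplication by cut-offs, so $P$ commutes with them. Thus $P$ is
multiplication by a bounded $m\times m$ matrix function. Applying \eqref{claim} to $Pf$ and $Pg$ and letting $N\to\infty$
shows that $PTP$ is bounded on $L^p(M,\B^m)$.

Finally, let $u\in L_c^\infty$, and let $\chi$ be a cut-off for a small ball away from $\supp u$. Lemma \ref{L} and
\eqref{sym} give $\chi Tu\in\HH$. Hence $(I-P)Tu$ vanishes outside $\supp u$. It follows that $(I-P)T$ commutes with the
indicator functions of closed sets, so it is also multiplication by a bounded matrix function. The same is true of its
transpose $T(I-P)$. Since $T=PTP+(I-P)T+PT(I-P)$, the proof of Theorem \ref{Th1} is complete. \qed

\section{Proof of Theorems \ref{Th2} and \ref{Th3}}

\subsection{}
Composing with functionals on $\B$, we deduce from \eqref{DM} that
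\begin{equation}\label{off}
\|T(I-A_r)f(x)\|_\B+\|(I-\tilde A_r)Tf(x)\|_\B\lesssim\int h_r(x,y)\|f(y)\|_\B\,d\mu(y)
\end{equation}
for almost every $x$ with $\dist(x,\supp f)\ge r$. By Theorem \ref{Th1}, both operators are bounded on $L^2(M,\B^m)$,
uniformly in $r$.

For Theorem \ref{Th2}$(i)$, use the $L^2$ bound on $2B$ and integrate \eqref{off} over the complement of $2B$. Next let
$B$ have radius $r$, and split a function $g\in L^2(M,\B^m)$ as $g1_{2B}+g1_{M\setminus2B}$. The same two estimates give
$$
\la\|(I-\tilde A_r)Tg\|_\B^2\ra_B\lesssim\sup_x\la\|g\|_\B^2\ra_{B(x,r)}.
$$
Taking $g=f$ proves $(ii)$. Taking $g=(I-A_r)f$ proves $(iii)$, because then
$(I-\tilde A_r)Tg=(I-\tilde A_r)^2Tf$. \qed

\subsection{}
For Theorem \ref{Th3}, identify $1$-forms with vector functions through a measurable orthonormal frame. The operator
$T=d\Delta^{-1/2}$, taken to be zero on $\ker\Delta$, is bounded on $L^2$. Put $A_r=e^{-r^2\Delta}$ and
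$\tilde A_r=e^{-r^2\vec\Delta}$. Then
$$
(I-\tilde A_r)T=T(I-A_r)=\frac1{\sqrt\pi}\int_0^\infty de^{-s\Delta}\,w_r(s)\,ds,
\qquad w_r(s)=s^{-1/2}-1_{\{s>r^2\}}(s-r^2)^{-1/2}.
$$
Under our hypotheses the kernel of $de^{-s\Delta}$ is bounded by $Cs^{-1/2}V(x,\sqrt s)^{-1}e^{-cd(x,y)^2/s}$; see
\cite{CD} and \cite{Si}. This also follows from the factorization
$e^{-s\vec\Delta/3}(de^{-s\Delta/3})e^{-s\Delta/3}$ and the Davies-Gaffney estimate for the middle factor. For
$t=d(x,y)\ge r$, the kernel of $T(I-A_r)$ is therefore bounded by
$$
\frac C{V(x,t)}\int_0^\infty|w_r(s)|\min\Big(1,\frac s{t^2}\Big)\frac{ds}{\sqrt s}\lesssim\frac1{V(x,t)}\,\frac rt.
$$
So \eqref{DM} holds with $\varepsilon=1$, and Theorem \ref{Th1} applies. \qed

\section{Proof of Theorem \ref{Th4}}

We use the modulation device familiar from Littlewood-Paley inequalities for arbitrary intervals. Let $\psi$ be a
Schwartz function whose Fourier transform is supported in $[2/3,4/3]$ and equals $1$ on $[3/4,5/4]$. Put
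$\psi_k(x)=2^k\psi(2^kx)$, $\lambda=2^{N+1}$, and
$$
T_Nf(x)=\sum_{k=1}^Ne^{i(\lambda k-2^k)x}(\psi_k*f)(x).
$$
The summands have disjoint spectra, so the $T_N$ are uniformly bounded on $L^2(\mathbb{R})$. Their kernels satisfy
$|K|\lesssim|x-y|^{-1}$ and $|\partial_yK|\lesssim|x-y|^{-2}$. Hence they are uniformly bounded on $L^p(\mathbb{R})$,
$1<p\le2$, and $T_N(I-A_r)$ satisfies the required estimate when $A_r$ is the average over intervals of radius $r/4$.

Take a nonzero Schwartz function $\phi$ with spectrum in $[-1/4,1/4]$, and let
$$
f(x)(t)=\phi(x)\sum_{k=1}^Ne^{i2^kx}e^{ikt}.\qquad\text{Then}\qquad
T_Nf(x)(t)=\phi(x)\sum_{k=1}^Ne^{ik(\lambda x+t)}.
$$
By Fubini's theorem and the $L^q$ inequality for lacunary series, $f$ has norm $O(N^{1/2})$ in
$L^p(\mathbb{R},L^q(0,2\pi))$. The norm of $T_Nf$ is comparable to $N^{1-1/q}$, and $1-1/q>1/2$. \qed

\section{Appendix}

We prove Lemma \ref{G}. UMD spaces are K-convex and have finite cotype, and their duals are UMD. In particular, Gaussian
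and Rademacher sums in them have comparable norms. For these facts see \cite{HNVW}.

Part $(a)$ is covariance domination for Gaussian sums. Part $(b)$ is Bourgain's vector-valued version of Stein's
inequality for conditional expectations \cite{HNVW}, since the cubes containing a given point have distinct levels.

For $(c)$, part $(b)$ allows us to assume that $\la Z_Q\ra_Q=0$. Given signs $\epsilon_Q$, the dyadic martingale differences
of $\sum_Q\epsilon_Q1_QZ_Q$ are, up to sign, those in the statement. Apply the UMD property and average over the signs.

For the last two parts we use McConnell's theorem \cite{Mc}; see also \cite[Theorem 6.1]{Hy}. It states that two
martingale difference sequences in $L^p$, with values in a UMD space, have sums of comparable norms if their terms have
the same conditional distributions given the past. Below, the $\omega_Q$ are independent points, uniformly distributed in
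the cubes $Q$.

$(d)$ By K-convexity and $(b)$, the norm $\nn\cdot$ of a family of vectors is dual, up to constants, to the corresponding
norm for $p'$ and $\B^*$ under the pairing $\sum_R\mu(R)\la y_R,y_R^*\ra$. The adjoint of our operator sends $(y_Q^*)$ to the
family $(\kappa_Sy_Q^*)_{S\in\mathcal{A}(Q)}$, which has the same norm as $(a_Qy_Q^*)_Q$.

Split $\St$ into $l$ classes according to the generation modulo $l$. The function $a_Q$ is constant on the cubes of
$\St_l(Q)$ and on those of level $N$. So, within each class, McConnell's theorem allows us to replace $a_Q(x)$ by
$a_Q(\omega_Q)$. Choose $q$ larger than $p'$ and than a finite cotype of $\B^*$. By \cite[Lemma 3.1]{HV}, for every $x$,
$$
\E_\omega\E\Big\|\sum_{Q\ni x}\gamma_Qa_Q(\omega_Q)y_Q^*\Big\|^{p'}
\lesssim\sup_Q\la a_Q^q\ra_Q^{p'/q}\ \E\Big\|\sum_{Q\ni x}\gamma_Qy_Q^*\Big\|^{p'}.
$$
Integration in $x$ finishes the proof.

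$(e)$ Split the levels into $i$ classes modulo $i$, and consider one class. By Jensen's inequality we may replace
$\la F_O(x,\cdot)\ra_O$ by $F_O(x,\omega_O)$ and average over the $\omega_O$. Condition on the cube $O$ of a given level that
contains $x$, and on the Gaussian variables and random points attached to coarser levels. Then $x$ and $\omega_O$ are
independent and uniformly distributed in $O$. Hence the martingale differences
$\sum_O\gamma_O1_O(x)F_O(x,\omega_O)$ and $\sum_O\gamma_O1_O(x)F_O(\omega_O,x)$, summed over the cubes of that level, have the
same conditional distribution. McConnell's theorem gives the result. \qed

\end{document}
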